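# The optimal mollifier in Levinson's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levinson's method requires a Dirichlet polynomial that makes the mean square of a combination of $\zeta(s)$ and its derivatives as small as possible. We determine the asymptotic minimum over all mollifiers of length $T^\theta$, $\theta<17/33$, for every such combination and every shift. The minimum is given by the inverse of an explicit operator on symmetric functions. It is approached by mollifiers built from symmetric polynomials in the logarithms of the prime factors. We also show that, in the usual normalization, no mollifier of length $T^\theta$ with $\theta\le 1/20$ can give a proportion of critical zeros greater than $2\theta$.

**2020 Mathematics Subject Classification.** 11M26, 11M06

**Keywords.** Riemann zeta function, zeros, critical line, mollifier

## 1. Introduction

Let $\kappa$ be the lower limiting proportion of zeros of $\zeta(s)$ on the critical line, and $\kappa^*$ that of simple zeros on the line. Selberg [20] proved that $\kappa>0$, and Levinson [13] that $\kappa>1/3$. With a longer mollifier Conrey [8] obtained $\kappa\ge0.4088$. Later gains came from changing the arithmetic shape of the mollifier. Bui, Conrey and Young [4] reached $0.4105$, Feng [12] reached $0.4128$, and Pratt, Robles, Zaharescu and Zeindler [18] passed $5/12$.

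In 2026 a different argument gave $\kappa^*>2/3$ (Alpöge and Furman [1]), and a machine-checked proof of the Riemann Hypothesis has since been announced by Alpöge (see [22]). On that hypothesis the bound $\kappa^*\ge19/27$ of [10, 5] has been raised to $0.7127$ by Xu [24]. Levinson's method remains in use for $L$-functions of higher degree, where only short mollifiers are available [9, 11].

We recall the method. Let $L=\log T$, $y=T^\theta$ and $\sigma_0=\frac12-R/L$. Let $Q$ be a real polynomial with $Q(0)=1$, and put
$$V(s)=Q\Big(-\frac1L\frac d{ds}\Big)\zeta(s),\qquad B(s)=\sum_{j\le y}\frac{a_j}{j^{s+R/L}}.$$
We call $B$ a *mollifier* if $a_1=1$ and $\max|a_j|\le T^{o(1)}$. The coefficients are otherwise arbitrary complex numbers depending on $T$. Put
$$J(B)=\frac1T\int_T^{2T}|BV(\sigma_0+it)|^2\,dt .$$
If $R>0$, $Q'(x)=Q'(1-x)$ and $J(B)\le c+o(1)$, then (see [8])
$$\kappa\ge1-\frac{\log c}R. \tag{1.1}$$

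The problem is therefore to minimize $J(B)$. Levinson [14] and Conrey [7] studied it for coefficients of the form $\mu(j)P(\log j/L)$. Feng [12] showed that one gains by letting $a_j$ depend on the individual prime factors of $j$. He listed the exact optimization of the coefficients as one of three obstacles to the method. Optimality among general coefficients was proved by Soundararajan in the case $Q=1$, $R=0$ (see [19]), and by Čech and Matomäki [6] for some problems on central values. We solve the problem for every $Q$ and $R$.

Let $\mathcal P$ be the ring of real symmetric polynomials in $t=(t_1,t_2,\dots)$, and write $u=\sum t_i$. It is spanned by
$$M_{k_1,\dots,k_r}=\sum_{i_1,\dots,i_r\ \rm distinct}t_{i_1}^{k_1}\cdots t_{i_r}^{k_r}\qquad(r\ge0,\ k_i\ge1).$$
Define a linear functional on $\mathcal P$ by
$$\nu(M_{k_1,\dots,k_r})=\frac{(k_1-1)!\cdots(k_r-1)!}{(K+1)!}\,\theta^{K+1},\qquad K=\sum k_i. \tag{1.2}$$
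The form $\langle\xi,\eta\rangle=\nu(\xi\eta)$ is nonnegative by Lemma 3. Let $\mathcal H$ be the associated complex Hilbert space. For $k\ge1$ define operators on $\mathcal P$ by
$$A_k\xi(t)=\int_0^{\theta-u}\tau^{k-1}\xi(\tau,t_1,t_2,\dots)\,d\tau,\qquad 
A_k^*\xi(t)=\sum_it_i^k\,\xi(t_1,\dots,\widehat{t_i},\dots).$$
We shall see that they are adjoint and have norm at most $\theta^k$. Put
$$\mathcal E_z=\exp\Big(-\sum_{k\ge1}\frac{(-z)^k}{k!}A_k\Big),\qquad 
\mathcal E_z^\dagger=\exp\Big(-\sum_{k\ge1}\frac{(-z)^k}{k!}A_k^*\Big),$$
$$H=Q(-\partial_z)Q(-\partial_w)\,
\frac{\mathcal E_z^\dagger\mathcal E_w-e^{-z-w}\mathcal E_{-w}^\dagger\mathcal E_{-z}}{z+w}\bigg|_{z=w=-R}. \tag{1.3}$$
The quotient is entire in $z$ and $w$. For squarefree $j$, let $\xi(j)$ be the value of $\xi$ at the numbers $\log p/L$, $p\mid j$.

**Theorem 1.** *Let $0<\theta<17/33$, let $R$ be real, and let $Q$ be a real polynomial with $Q(0)=1$. Then $H$ is bounded, positive and invertible. Put*
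$$c=c(\theta,R,Q)=\langle H^{-1}1,1\rangle^{-1}. \tag{1.4}$$

*(i) Every mollifier satisfies $\liminf_{T\to\infty}J(B)\ge c$.*

*(ii) Let $\xi\in\mathcal P$ with $\nu(\xi)\ne0$. Let $B$ have coefficients $a_h=b_h/b_1$, where*
$$b_h=\frac{\mu(h)h}{\varphi(h)L}\sum_{\substack{n\le y/h\\(n,h)=1}}\frac{\mu^2(n)}{\varphi(n)}\,\xi(hn). \tag{1.5}$$
*Then $B$ is a mollifier and $J(B)\to\langle H\xi,\xi\rangle/\nu(\xi)^2$. The infimum of these limits is $c$.*

**Remark.** The exponent $17/33$ comes only from Lemma 1. If that lemma holds for all exponents below $1$ (the "$\theta=1$ conjecture"), then so does Theorem 1.

For $\xi=1$ the coefficients (1.5) are Selberg's sieve weights [21]. Symmetric functions of the $\log p$ were introduced into the method by Feng and developed in [18]. Theorem 1 shows that this idea, carried to all symmetric polynomials, exhausts what a mollifier can do in this range of $\theta$.

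Conrey, Farmer, Kwan, Lin and Turnage-Butterbaugh [9] showed that for small $\theta$ a suitable $Q$ makes (1.1) give more than $2\theta/3$. In the usual normalization, no mollifier improves this order of magnitude.

**Theorem 2.** *Let $0<\theta\le1/20$, $R>0$, $Q(0)=1$ and $Q(x)+Q(1-x)=1$. Then*
$$1-\frac1R\log c(\theta,R,Q)\le2\theta .$$

These theorems determine the reach of the method. They fall short of improving the known bounds for $\kappa^*$, and we evaluate (1.4) in closed form only for $Q=1$ (Corollary 1).

The proof starts, as in [8] and [12], from Selberg's change of variables. The new points are these.

a) In Selberg's variables a shift of $\zeta(s)$ acts as the exponential of a series of operators bounded uniformly in $T$. These operators and their adjoints nearly preserve the vectors that come from $\mathcal P$.

b) Comparing the mean square at height $T$ with that at a lower height shows that $J(B)$ controls the norm of Selberg's variables.

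Together, a) and b) allow us to test an arbitrary mollifier against an approximate solution of $H\xi=1$.

## 2. Beginning of the proof and some lemmas

Implied constants may depend on $\theta,R,Q$ and on any fixed test functions or elements of $\mathcal P$. We write $\delta_T=(\log L)/L$. For sequences $(a_h)$, $(a'_k)$ supported on $[1,y]$, put
$$\Sigma(\alpha,\beta)=\sum_{h,k\le y}\frac{a_h\overline{a'_k}}{h^{1+\alpha}k^{1+\beta}}(h,k)^{1+\alpha+\beta}.$$

**Lemma 1** ([2], [3]; with shifts, [17, Theorem 1.1]). *Let $\Phi$ be smooth with compact support in $(0,\infty)$. Suppose that $y\le U^\vartheta$ for a fixed $\vartheta<17/33$, and that $a_h,a'_k\ll U^{o(1)}$. Then, uniformly for $\alpha,\beta\ll1/\log U$,*
$$\frac1U\int\zeta(\tfrac12+\alpha+it)\zeta(\tfrac12+\beta-it)\sum_{h,k\le y}\frac{a_h\overline{a'_k}}{\sqrt{hk}}\Big(\frac kh\Big)^{it}\Phi\Big(\frac tU\Big)dt$$
$$=\int\Phi(\tau)\Big\{\zeta(1+\alpha+\beta)\Sigma(\beta,\alpha)+\Big(\frac{U\tau}{2\pi}\Big)^{-\alpha-\beta}\zeta(1-\alpha-\beta)\Sigma(-\alpha,-\beta)\Big\}d\tau+o(1).$$

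The cited result has $a=a'$, $a_h\ll h^\varepsilon$, $\Phi$ supported in $[1,2]$, and an error that saves a power of $U$. The form above follows by polarization, rescaling of the coefficients, and a partition of unity.

**Lemma 2** (see [12, Lemmas 4–6] and [15]). *For $X\ge1$ and integers $N\ge1$,*
$$\sum_{p\le X}\frac{\log p}p=\log X+O(1),\qquad\sum_{p\mid N}\frac{\log p}p\ll\log\log3N,$$
$$\sum_{\substack{n\le X\\(n,N)=1}}\frac{\mu^2(n)}{\varphi(n)}=\frac{\varphi(N)}N\log X+O(\log\log3N).$$

**Lemma 3.** *For $\xi\in\mathcal P$,*
$$\frac1L\sum_{j\le y}\frac{\mu^2(j)}{\varphi(j)}\xi(j)\longrightarrow\nu(\xi).$$

**Proof.** It suffices to take $\xi=M_{k_1,\dots,k_r}$. Write $j=p_1\cdots p_rn$ and sum over $n$ by Lemma 2. We get
$$\sum_{\substack{p_1\cdots p_r\le y\\ p_i\ \rm distinct}}\ \prod_{i=1}^r\frac1{p_i}\Big(\frac{\log p_i}L\Big)^{k_i}\Big(\theta-\frac{\log(p_1\cdots p_r)}L\Big)+O(\delta_T).$$
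Tuples with a repeated prime would add $o(1)$. By Lemma 2 the sum therefore tends to
$$\int_{t_i\ge0,\ \sum t_i\le\theta}\Big(\theta-\sum t_i\Big)\prod t_i^{k_i-1}\,dt_i .$$
This Dirichlet integral equals (1.2). ∎

Following Selberg, for $j\le y$ we put
$$X_\alpha(j)=\sum_{n\le y/j}\frac{a_{jn}}{n^{1+\alpha}},\qquad x=X_0 .$$
By Möbius inversion,
$$a_h=\sum_{n\le y/h}\frac{\mu(n)}{n^{1+\alpha}}X_\alpha(hn), \tag{2.1}$$
so $x$ determines the sequence $(a_h)$. On functions of $j\le y$ we use the inner product
$$\langle x,x'\rangle=L\sum_{j\le y}\frac{\varphi(j)}{j^2}x(j)\overline{x'(j)}.$$
For $\xi\in\mathcal P$ let
$$x_\xi(j)=\frac{\mu(j)j}{\varphi(j)L}\,\xi(j).$$
By (2.1), the sequence belonging to $x_\xi$ is (1.5). Lemma 3 and (2.1) give
$$\langle x_\xi,x_\eta\rangle\to\langle\xi,\eta\rangle,\qquad\langle x,x_1\rangle=a_1, \tag{2.2}$$
where $x_1$ means $x_\xi$ with $\xi=1$.

## 3. Evaluation of $X_\alpha(j)$

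For $k\ge1$ define
$$D_kx(j)=-\frac1{L^k}\sum_{d\le y/j}\frac{\Lambda(d)(\log d)^{k-1}}d\,x(jd),$$
and let $D_k^*$ be its adjoint. Let $E_z$, $E_z^\dagger$ be defined as $\mathcal E_z$, $\mathcal E_z^\dagger$ were, with $D_k$, $D_k^*$ in place of $A_k$, $A_k^*$. Thus $E_z^\dagger$ is the adjoint of $E_{\bar z}$.

**Lemma 4.** *Uniformly in $k$ we have $\|D_k\|\le\theta^k(1+O(1/L))$. Moreover $X_{z/L}=E_zx$ for every sequence $(a_h)$ and every complex $z$.*

**Proof.** By Cauchy's inequality,
$$|D_kx(j)|^2\le\frac{\theta^{2k-2}}{L^2}\sum_{d\le y}\frac{\Lambda(d)}{\varphi(d)}\sum_{d\le y/j}\frac{\Lambda(d)\varphi(d)}{d^2}|x(jd)|^2 .$$
The first sum is $\theta L+O(1)$. Multiply by $L\varphi(j)/j^2$ and sum over $j$. Since $\varphi(j)\varphi(d)\le\varphi(jd)$ and $\sum_{d\mid n}\Lambda(d)\le\theta L$ for $n\le y$, the bound follows.

Let $S_nx(j)=x(jn)/n$, taken to be $0$ when $jn>y$. Then $S_mS_n=S_{mn}$, and $S_n=0$ for $n>y$. Every identity between formal Dirichlet series therefore holds with $S_n$ in place of $n^{-s}$. In particular
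$$\sum_nn^{-\alpha}S_n=\exp\Big(\sum_{d>1}\frac{\Lambda(d)}{\log d}d^{-\alpha}S_d\Big).$$
The left side maps $(a_h)$ to $X_\alpha$. Hence
$$X_\alpha=\exp\Big(\sum_{d>1}\frac{\Lambda(d)}{\log d}(d^{-\alpha}-1)S_d\Big)x .$$
Expanding $d^{-z/L}-1$ in powers of $z$ completes the proof. ∎

In particular,
$$\|E_z^{\pm1}\|\le\exp\big(e^{\theta|z|}-1\big)+o(1) \tag{3.1}$$
uniformly for bounded $z$.

**Lemma 5.** *For fixed $k$ and $\xi\in\mathcal P$,*
$$\|D_kx_\xi-x_{A_k\xi}\|\to0,\qquad\|D_k^*x_\xi-x_{A_k^*\xi}\|\to0 .$$

**Proof.** Since $x_\xi$ is supported on squarefree numbers,
$$D_kx_\xi(j)=\frac{\mu(j)j}{\varphi(j)L}\sum_{\substack{p\le y/j\\p\nmid j}}\frac{(\log p/L)^k}{p-1}\,\xi(jp).$$
For fixed $j$, the value $\xi(jp)$ is a polynomial in $\log p/L$ of bounded degree with bounded coefficients. By Lemma 2 and partial summation, the sum over $p$ is $(A_k\xi)(j)+O(\delta_T)$, uniformly in $j$. The first assertion now follows from Lemma 3.

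For the adjoint, direct calculation gives
$$D_k^*x_\xi(n)=-\frac n{\varphi(n)L}\sum_{d\mid n}\frac{\Lambda(d)(\log d)^{k-1}}{L^k}\,\mu(n/d)\,\xi(n/d).$$
For squarefree $n$ this is exactly $x_{A_k^*\xi}(n)$. For other $n$ it vanishes unless $n=p^rl$, with $r\ge2$ and $l$ squarefree and prime to $p$. In that case the sum over $d$ has two terms and is $O(\log p/L)$. These $n$ contribute
$$\ll\frac1L\sum_p\sum_{r\ge2}\frac{(\log p/L)^2}{\varphi(p^r)}\sum_{l\le y}\frac{\mu^2(l)}{\varphi(l)}\ll L^{-2}$$
to the square of the norm. ∎

By (2.2) and Lemmas 4 and 5, $A_k$ and $A_k^*$ extend to mutually adjoint operators on $\mathcal H$ of norm at most $\theta^k$. So $H$ is well defined and bounded. It is self-adjoint, because taking the adjoint of the quotient in (1.3) replaces $(z,w)$ by $(\bar w,\bar z)$.

## 4. Evaluation of $\Sigma(\alpha,\beta)$ and of the mean square

Let $x,x'$ belong to sequences $(a_h)$, $(a'_k)$ of size $T^{o(1)}$, with Dirichlet polynomials $B,B'$. In this section we do not require $a_1=1$. Put $F(j,s)=\prod_{p\mid j}(1-p^{-s})$. Since $g^s=\sum_{j\mid g}j^sF(j,s)$, we have
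$$\Sigma(\alpha,\beta)=\sum_{j\le y}\frac{F(j,1+\alpha+\beta)}jX_\alpha(j)\overline{X'_{\bar\beta}(j)} .$$
For $\alpha,\beta\ll1/L$, Lemma 2 gives $F(j,1+\alpha+\beta)=(1+O(\delta_T))\varphi(j)/j$. By Lemma 4, (3.1) and Cauchy's inequality, it follows that
$$L\,\Sigma(z/L,w/L)=\langle E_w^\dagger E_zx,x'\rangle+O(\delta_T\|x\|\|x'\|) \tag{4.1}$$
uniformly for bounded $z,w$.

Fix $\Phi\ge0$ as in Lemma 1 with $\int\Phi=1$. For fixed $\lambda$ with $33\theta/17<\lambda\le1$, put
$$J_\lambda(x,x')=\frac1{T^\lambda}\int BV(\sigma_0+it)\,\overline{B'V(\sigma_0+it)}\,\Phi(t/T^\lambda)\,dt .$$
Here $L$, $\sigma_0$ and $V$ are still defined in terms of $T$. Put also
$$H_{T,\lambda}=Q(-\partial_z)Q(-\partial_w)\,\frac{E_z^\dagger E_w-e^{-\lambda(z+w)}E_{-w}^\dagger E_{-z}}{z+w}\bigg|_{z=w=-R}. \tag{4.2}$$

**Lemma 6.** *We have*
$$J_\lambda(x,x')=\langle H_{T,\lambda}x,x'\rangle+O(\delta_T\|x\|\|x'\|)+o(1).$$
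*For $\xi,\eta\in\mathcal P$,*
$$\langle H_{T,1}x_\xi,x_\eta\rangle\to\langle H\xi,\eta\rangle,\qquad\|H_{T,1}x_\xi-x_\eta\|\to\|H\xi-\eta\|. \tag{4.3}$$

**Proof.** Let $z,w$ run over the circles $|z+R|=1$ and $|w+R|=2|R|+2$, so that $|z+w|\ge1$. Apply Lemma 1 with $U=T^\lambda$, $\alpha=z/L$ and $\beta=w/L$. We have
$$\zeta(1\pm(\alpha+\beta))=\pm\frac L{z+w}+O(1),\qquad\Big(\frac{U\tau}{2\pi}\Big)^{-\alpha-\beta}=e^{-\lambda(z+w)}+O(1/L).$$
Let $K(z,w)$ be the quotient in (4.2). By (4.1), the mean value in Lemma 1 is
$$\langle K(z,w)x,x'\rangle+O(\delta_T\|x\|\|x'\|)+o(1).$$
Now apply $Q(-\partial_z)Q(-\partial_w)$ at $z=w=-R$, using Cauchy's formula on the two circles. This proves the first assertion.

The same Cauchy formula expresses $H_{T,1}$ as a series of words in the $D_k$ and $D_k^*$, with coefficients independent of $T$. The series converges absolutely when each $D_k$ and $D_k^*$ is replaced by $2\theta^k$. The identical series in the $A_k$ and $A_k^*$ represents $H$. For finite partial sums, (4.3) follows from (2.2) and repeated use of Lemmas 4 and 5. The tails are uniformly small by Lemma 4. ∎

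The error term in Lemma 6 is useful only when $\|x\|$ is under control. The next lemma supplies this.

**Lemma 7.** *There is $m=m(\theta,R,Q)>0$ such that*
$$J_1(x,x)\ge(m-o(1))\|x\|^2-o(1).$$
*Consequently $H\ge m$.*

**Proof.** Fix $\lambda$ with $33\theta/17<\lambda<1$. Since
$$\frac{e^{-\lambda(z+w)}-e^{-(z+w)}}{z+w}=\int_\lambda^1e^{-v(z+w)}dv,$$
we obtain from (4.2) the exact identity
$$H_{T,1}-H_{T,\lambda}=\int_\lambda^1e^{2Rv}\,W_v^*W_v\,dv,\qquad W_v=Q(v+\partial_z)E_z\big|_{z=R}. \tag{4.4}$$
Let $Q$ have degree $d$ and leading coefficient $q$. Then $W_vx$ is a vector-valued polynomial in $v$ whose coefficient of $v^d$ is $qE_Rx$. Projecting on this vector gives
$$\|W_vx\|\ge|q|\,\|E_Rx\|\,|p(v)|$$
for some monic polynomial $p$ of degree $d$.

Let $m_0>0$ be the minimum of $\int_\lambda^1e^{2Rv}|p(v)|^2dv$ over all such polynomials, and put
$$m=q^2m_0\exp\big(2-2e^{\theta|R|}\big).$$
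By (3.1) and (4.4),
$$\langle(H_{T,1}-H_{T,\lambda})x,x\rangle\ge(m-o(1))\|x\|^2 .$$
Now $J_\lambda(x,x)$ is the integral of a nonnegative function, so
$$J_1(x,x)\ge J_1(x,x)-J_\lambda(x,x).$$
Applying Lemma 6 to both terms on the right proves the inequality.

Finally take $x=x_\xi$. This is allowed, since the coefficients (1.5) are $O(\log L)$. Letting $T\to\infty$ gives $\langle H\xi,\xi\rangle\ge m\|\xi\|^2$ for $\xi\in\mathcal P$. As $H$ is real and self-adjoint, $H\ge m$. ∎

## 5. Proofs of the theorems

**Proof of Theorem 1.** By Lemma 7, $H$ is positive and invertible. Put $\xi^*=H^{-1}1$. It lies in the closure of $\mathcal P$, and
$$\langle H\xi^*,\xi^*\rangle=\langle\xi^*,1\rangle=1/c .$$

(i) Let $B$ be a mollifier, with vector $x$. We may restrict $T$ to a sequence along which $J(B)$ is bounded. Choose $\Phi$ supported in $[1,2]$ with $\Phi\le1+\varepsilon$. Then
$$J_1(x,x)\le(1+\varepsilon)J(B),$$
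so $\|x\|\le C$ for some constant $C$, by Lemma 7.

Fix $\xi\in\mathcal P$. By (2.2) we have $\langle x_1,x\rangle=1$. Hence Lemma 6 gives
$$|J_1(x_\xi,x)-1|=|\langle H_{T,1}x_\xi-x_1,x\rangle|+o(1)\le C\|H\xi-1\|+o(1).$$
Expanding the inequality $J_1(x-cx_\xi,\,x-cx_\xi)\ge0$, we get
$$J_1(x,x)\ge2c-2cC\|H\xi-1\|-c^2\langle H\xi,\xi\rangle-o(1).$$
Let $T\to\infty$ and then $\xi\to\xi^*$. The right side tends to $2c-c=c$. Letting $\varepsilon\to0$ proves (i).

(ii) We have $b_1\to\nu(\xi)\ne0$ and $b_h\ll\log L$, so $B$ is a mollifier. Its vector is $x=x_\xi/b_1$. By Lemma 6,
$$J_1(x,x)\to\langle H\xi,\xi\rangle/\nu(\xi)^2$$
for every admissible $\Phi$. Approximating the indicator function of $[1,2]$ from above and below shows that $J(B)$ has the same limit. This limit is at least $c$ by (i), and it tends to $c$ as $\xi\to\xi^*$. ∎

**Remark.** Every trial polynomial gives bounds for $c$ from both sides. Expanding $\langle H(\xi-\xi^*),\xi-\xi^*\rangle$ gives
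$$0\le\frac1c-\big(2\nu(\xi)-\langle H\xi,\xi\rangle\big)\le\frac{\|H\xi-1\|^2}m .$$

**Corollary 1.** *For $Q=1$ and $0<\theta<17/33$,*
$$c(\theta,R,1)=\frac{e^{2R(1+\theta)}-1}{e^{2R\theta}-1}\quad(R\ne0),\qquad c(\theta,0,1)=1+\frac1\theta .$$

**Proof.** On functions of $u$ alone, $A_1f(u)=\int_u^\theta f$ and $A_k=(k-1)!\,A_1^k$. Hence $\mathcal E_z=1+zA_1$ on these functions. For $\xi=\cosh R(\theta-u)$ this gives
$$\mathcal E_{\pm R}\,\xi=e^{\pm R(\theta-u)}.$$
Next, for real $z$, (2.1) with $h=1$ says that $\langle E_zx,x_{e^{-zu}}\rangle=\langle x,x_1\rangle$. Taking $x=x_\eta$ and letting $T\to\infty$, we find that $\mathcal E_z^\dagger e^{-zu}=1$. Therefore, for $R\neq0$,
$$H\xi=\frac{e^{2R}\mathcal E_R^\dagger\mathcal E_R-\mathcal E_{-R}^\dagger\mathcal E_{-R}}{2R}\,\xi=\frac{e^{R(2+\theta)}-e^{-R\theta}}{2R},$$
which is a constant. Dividing it by $\langle\xi,1\rangle=\sinh(R\theta)/R$ gives $c$.

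For $R=0$ we have $H=1+A_1+A_1^*$. So $H1=1+\theta$, while $\nu(1)=\theta$. ∎

The case $R=0$ recovers Soundararajan's bound.

**Proof of Theorem 2.** We test $BV$ against coefficients that no mollifier can alter. Put $g(v)=e^{Rv}Q(v)$. By [23, Theorem 4.11] and Cauchy's formula,
$$V(\sigma_0+it)=\sum_{n\le T}\frac{g(\log n/L)}{n^{1/2+it}}+O(T^{-1/2})\qquad(T\le t\le2T). \tag{5.1}$$
Let $\mathcal N$ be the set of integers in $(y,T^{1-\theta}]$ with no prime factor $\le y$. Put
$$G(t)=\sum_{n\in\mathcal N}\frac{g(\log n/L)}{n^{1/2+it}},\qquad S=\sum_{n\in\mathcal N}\frac{g(\log n/L)^2}n .$$

Multiply the sum in (5.1) by $B(\sigma_0+it)$. The coefficient of $n^{-1/2-it}$ at each $n\in\mathcal N$ is unchanged, because $a_1=1$ and $n$ has no other divisor $\le y$. Also, $|\log(n'/n)|\gg T^{\theta-1}$ for $n\in\mathcal N$ and integers $n'\ne n$. So off-diagonal terms are negligible against a smooth weight $\Phi(t/T)$, where $\Phi\geq 0$ is supported in $[1,2]$ and $\int\Phi=1$.

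With this weight, the means of $BV\overline G$ and of $|G|^2$ are both $S+o(1)$. The error in (5.1) contributes only $T^{-1/2+o(1)}$. Cauchy's inequality now gives $J(B)\ge S-o(1)$.

Buchstab's asymptotic formula [16, §7.2] and partial summation give
$$S\to\frac1\theta\int_\theta^{1-\theta}\omega(v/\theta)\,g(v)^2\,dv,$$
where Buchstab's function satisfies $\omega\ge\frac12$. Since $Q(\frac12+v)+Q(\frac12-v)=1$, Cauchy's inequality gives
$$g(\tfrac12+v)^2+g(\tfrac12-v)^2\ge\frac{e^R}{2\cosh2Rv}.$$
Write $\gamma(z)=\int_0^zdv/\cosh v=\arctan\sinh z$. Applying the bound to the mollifiers of Theorem 1(ii), we obtain
$$c\ge\frac{e^R\,\gamma(R(1-2\theta))}{8R\theta}.$$

It remains to check that $\gamma(z)\ge8R\theta e^{-2R\theta}$ for $z=R(1-2\theta)$. If $z\ge3.1$, the left side exceeds $1.48$, while the right side is at most $4/e<1.48$. If $z\le3.1$, concavity and $\theta\le1/20$ give
$$\gamma(z)\ge0.47z\ge0.42R\ge8R\theta .$$
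Thus $c\ge e^{R(1-2\theta)}$, as required. ∎
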